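\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ii}{\mathrm i}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\norm}[1]{\left\|#1\right\|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\curl}{curl}

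\title{Stability and convergence of the Yee scheme with graded perfectly matched layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study Maxwell's equations in three dimensions, truncated to a box by B\'erenger's perfectly matched layer and discretized by the Yee scheme. For arbitrary nonnegative absorption profiles, and under the strict CFL condition of the scheme without layers, we prove stability with constants that do not depend on the mesh, the profiles or the thickness of the layer. In vacuum the fields grow at most polynomially in time. With a scatterer at distance $\delta$ from the layer they grow at most like $e^{Ct/\delta}$, and an example shows that growth of this order occurs. For the usual polynomial grading over $N$ cells, the error caused by the layer is $O(N^{-2}\log^4N+h^2)$, with no relation required between $N$ and the mesh size $h$.
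\end{abstract}
\maketitle

\section{Introduction}
Electromagnetic scattering problems are posed on all of $\R^3$ and must be truncated before they can be computed. The standard time-domain method combines the Yee scheme \cite{Yee} with B\'erenger's perfectly matched layer (PML) \cite{B94,B96}. The region of interest is enclosed in six slabs, which overlap along the edges and at the corners of a box. In each slab the absorption $\sigma$ increases from zero towards the outer wall. This grading keeps the reflections of the discrete layer small \cite{CM}. The slabs are typically about ten cells thick, so that $\max\sigma$ is of order $1/h$.

The stability theory of this method is incomplete; see \cite{DK} for a survey. B\'erenger's split system is only weakly hyperbolic \cite{AG}. Its unsplit form \cite{Ged} is a lower order perturbation of Maxwell's equations, which gives bounds of the size $\exp(Ct\max\sigma)$. Such bounds do not exclude exponential growth, and for $\max\sigma\sim1/h$ they do not give stability even on a fixed time interval.

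Sharper results are known for constant absorption. B\'ecache and Joly \cite{BJ} proved energy estimates for a layer in one direction in two dimensions and for its Yee discretization. Corners were treated for the acoustic equation by B\'ecache and Prieto \cite{BP}, by Chen and Wu \cite{CW}, and by Baffet, Grote, Imperiale and Kachanovska \cite{BGIK}. For variable absorption, the closest results concern the undiscretized equations. Diaz and Joly \cite{DJ} obtained stability and exponential convergence for two-dimensional acoustics from an explicit Green's function, and B\'ecache and Kachanovska \cite{BK} did so for waveguides. Halpern, Petit-Bergez and Rauch \cite{HPR} studied well-posedness with variable absorption. Halpern and Rauch \cite{HR} proved it, in exponentially weighted norms, for the Pauli system on a box. To our knowledge it has remained open whether the Yee scheme with graded layers and corners is stable, even if the box contains only vacuum.

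The present paper answers this question. In vacuum the scheme has no exponentially growing mode, and the field in the region of interest is bounded by the data times a polynomial in $t$. No derivatives of the data are lost, and the constants are independent of the mesh and of the absorption (Theorem~\ref{thm:stab}). A polynomial bound also holds inside the layer (Theorem~\ref{thm:layer}). With a scatterer at distance $\delta$ from the layer, the polynomial is replaced by $e^{Ct/\delta}$, and this cannot be avoided (Proposition~\ref{prop:ex}). Finally, the scheme converges to the Yee scheme on the infinite grid as $h\to0$, even if the number of cells in the layer grows arbitrarily slowly (Theorem~\ref{thm:err}).

Our approach has a parallel in the analysis of FEM-BEM coupling for the Schr\"odinger equation by Melenk and Rieder \cite{MR}. They use the Z-transform to identify a scheme on a bounded domain with a time stepping for a self-adjoint operator on the whole space. The spectral theorem then reduces stability to a bound for a rational function, whatever the discretization. We use a related comparison for the PML. Here it cannot be an exact identification, because the layer can supply energy to the interior. We therefore make it in one coordinate at a time. Away from the layer, a function of the stretched difference operator equals the same function of the skew-adjoint difference operator on the whole line, up to an explicit remainder, and the spectral theorem controls both terms. This holds for operator-valued functions. It can therefore be applied in the three coordinates in succession, and edges and corners need no separate treatment.

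Several other tools are borrowed. Contour integrals for sums of commuting operators go back to Da Prato and Grisvard \cite{DPG}, and the tensor structure of Cartesian layers was used at a fixed frequency by Kim and Pasciak \cite{KP}. The scatterer is inserted by the cut-off argument of black box scattering theory \cite{SZ}. The description of a discrete layer by a continued fraction appears in \cite{ADGK}.

The rest of this section states the model problem. Section~\ref{sec:disc} introduces the scheme and its Z-transform. Section~\ref{sec:abs} contains the comparison argument in an abstract form, and Section~\ref{sec:stab} deduces stability from it. In Section~\ref{sec:1d} we estimate the reflection of a one-dimensional discrete layer. This leads in Section~\ref{sec:err} to the error estimate and, in the limit $h\to0$, to results for the undiscretized layer. Section~\ref{sec:ex} gives the example with exponential growth.

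\subsection{Model problem and notation}
For $\xi\in\C^3$ and $U=(E,H)\in\C^6$ let $A(\xi)U=\sum_i\xi_iA_iU:=(\xi\times H,-\xi\times E)$. The matrices $A_i$ are real and symmetric, $\norm{A(\xi)}\le|\xi|$, and $A(\xi)^3=(\xi\cdot\xi)A(\xi)$, where $\xi\cdot\xi=\sum_i\xi_i^2$. Hence, for $p\ne0$ and $p^2\ne\xi\cdot\xi$,
\begin{equation}\label{eq:inv}
(p-A(\xi))^{-1}=p^{-1}+(p^2-\xi\cdot\xi)^{-1}\big(A(\xi)+p^{-1}A(\xi)^2\big).
\end{equation}
The same formula holds for commuting bounded operators $\xi_i$ if $p^2-\xi\cdot\xi$ is invertible. With $M(E,H):=(\varepsilon E,\mu H)$, Maxwell's equations read
\begin{equation}\label{eq:maxwell}
\partial_tU^\infty=M^{-1}A(\nabla)U^\infty+F\quad\text{in }\R^3,\qquad U^\infty=0\quad\text{for }t\le0.
\end{equation}

\begin{assumption}\label{ass:problem}
The region of interest is $\Omega=\prod_i[-b_i,b_i]$. The computational domain is $Q=\prod_i(-a_i,a_i)$, where $a_i\ge b_i+\delta$ for some $\delta>0$.
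\begin{enumerate}[(i)]
\item The functions $\varepsilon,\mu\ge1$ are bounded and equal to $1$ outside $\Omega$. The source $F$ vanishes outside $\Omega$.
\item The profiles $\sigma_i\ge0$ and $\kappa_i\ge1$ are bounded functions of $x_i$, with $\sigma_i=0$ and $\kappa_i=1$ for $|x_i|\le b_i+\delta$.
\end{enumerate}
\end{assumption}

B\'erenger's problem is to find $U=U_1+U_2+U_3$, with $U_i=0$ for $t\le0$, such that
\begin{equation}\label{eq:pml}
(\kappa_i\partial_t+\sigma_i)U_i=M^{-1}A_i\partial_iU+F/3\quad\text{in }Q,\quad i=1,2,3,\qquad n\times E=0\quad\text{on }\partial Q.
\end{equation}
After a Laplace transform, this replaces $\partial_i$ in \eqref{eq:maxwell} by $d_i^{-1}\partial_i$ with $d_i=\kappa_i+\sigma_i/s$; see \cite{ChW}. Let $\widetilde U$ be obtained from the transform $\widehat U$ by multiplying the $i$-th components of $\widehat E$ and $\widehat H$ by $d_i$. Let $\cT$ multiply these components by $d_1d_2d_3/d_i^2$. Since $d_i$ commutes with $\partial_j$ for $j\ne i$, we get the unsplit form
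\begin{equation}\label{eq:unsplit}
sM\cT\widetilde U-A(\nabla)\widetilde U=M\widehat F .
\end{equation}
If $\kappa_i=1$, then $s\cT-s$ is bounded for $\Re s\ge1$. Thus \eqref{eq:unsplit} is uniquely solvable in $H_0(\curl;Q)\times H(\curl;Q)$ for large $\Re s$, and this defines $U$.

\begin{notation}
The constants $c$, $C$, $C_0$, $C_1$ and those hidden in $\lesssim$ depend only on the CFL bound $\nu$ of Assumption~\ref{ass:mesh} and, in Sections~\ref{sec:1d} and~\ref{sec:err}, on the shape function $g$. They do not depend on $h$, $k$, $T$, $\delta$, $\Omega$, $Q$, $M$, or otherwise on the profiles.
\end{notation}

\section{Discretization}\label{sec:disc}
\begin{assumption}\label{ass:mesh}
The mesh size $h$ and the time step $k$ satisfy $a_i\in h\N$, $h\le\delta/16$, and $\sqrt3\,k\le\nu h$ for a fixed $\nu<1$.
\end{assumption}

We work on the lattice $\Lambda=\{jh/2:j\in\Z^3\}$. A \emph{Yee field} is a function $(E,H):\Lambda\to\C^6$ such that $E_i$ is supported where $j_i$ is the only odd index, and $H_i$ is supported where $j_i$ is the only even index. We use the energy norm $\norm U^2=h^3\sum_\Lambda MU\cdot\overline U$ and write $\norm U_\Omega=\norm{1_\Omega U}$. Let
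\[
S_iU(x):=h^{-1}\big(U(x+he_i/2)-U(x-he_i/2)\big),\qquad S_i^Q:=1_QS_i1_Q .
\]
These operators are skew-adjoint in $\ell^2$, with norm at most $2/h$, and $A_iS_i$ maps Yee fields to Yee fields. Truncation to the open box $Q$ is the usual discrete form of $n\times E=0$.

Time runs through $\frac k2\Z$. The field $U(t)$ is electric ($H=0$) for $t\in k\Z$ and magnetic ($E=0$) at the other levels. For sources the roles are reversed. Fields vanish for $t\le0$ and sources for $t<0$. We set
\[
\partial_kU(t):=\frac{U(t+k/2)-U(t-k/2)}k,\qquad m_kU(t):=\frac{U(t+k/2)+U(t-k/2)}2,
\]
and we use the norms
\[
\norm U_\gamma^2:=k\sum_te^{-2\gamma t}\norm{U(t)}^2,\qquad \norm F_{1,T}:=k\sum_{t\le T}\norm{F(t)}.
\]

\begin{problem}\label{prob:yee}
Find Yee fields $U_i(t)$ supported in $Q$ such that, with $U=U_1+U_2+U_3$,
\[
(\kappa_i\partial_k+\sigma_im_k)U_i=M^{-1}A_iS_i^QU+F/3,\qquad i=1,2,3 .
\]
\end{problem}

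This is an explicit scheme. We compare it with the Yee scheme on the whole lattice,
\begin{equation}\label{eq:whole}
\partial_kU^\infty=\cA U^\infty+F,\qquad \cA:=M^{-1}A(S).
\end{equation}
The operator $\cA$ is skew-adjoint in the energy inner product. By Fourier transformation and $M\ge1$, it satisfies $\norm\cA\le\sqrt{12}/h\le2\nu/k$.

\begin{remark}
B\'erenger's exponential time differencing is the special case $\kappa_i=\frac{k\sigma_i}2\coth\frac{k\sigma_i}2$. Initial values supported in $\Omega$, one cell away from its boundary, are also covered. Prescribing $U(k/2)$ and $U(k)$ amounts to taking $F(0)=U(k/2)/k$ and $F(k/2)=U(k)/k-\cA U(k/2)$. Then $\norm F_{1,T}\lesssim\norm{U(k/2)}+\norm{U(k)}$.
\end{remark}

The Z-transform $\widehat U(s):=k\sum_te^{-st}U(t)$ turns $\partial_k$ and $m_k$ into multiplication by
\[
p=p(s):=\tfrac2k\sinh\tfrac{sk}2,\qquad m=m(s):=\cosh\tfrac{sk}2 .
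\]
From now on we write $\gamma=\Re s$ and
\begin{equation}\label{eq:P}
d_i:=\kappa_i+\sigma_i\,m/p,\qquad B_i:=d_i^{-1}S_i^Q,\qquad P:=p-M^{-1}A(B),\qquad P_\infty:=p-\cA .
\end{equation}
Thus $d_i$ is the symbol of the trapezoidal convolution quadrature \cite{Lub} for $\kappa_i+\sigma_i/s$. For $M=1$ we write $P^0$ and $P^0_\infty$. Replacing $s$ by $s+2\pi\ii/k$ changes $P$ into $-JPJ$, where $J(E,H)=(E,-H)$, and likewise for $P_\infty$. It therefore suffices to consider $|\Im s|\le\pi/k$.

\begin{lemma}\label{lem:z}
Let $F$ vanish for large $t$, and let $P(s)$ be invertible for $\Re s\ge\gamma_0>0$. Then the Z-transform of the solution of Problem~\ref{prob:yee} converges for these $s$, and $P\widehat U=\widehat F$.
\end{lemma}
\begin{proof}
The scheme is a linear recurrence in finite dimensions, so the transforms converge for large $\Re s$. They satisfy $pd_i\widehat U_i=M^{-1}A_iS_i^Q\widehat U+\widehat F/3$. We divide by $d_i$, which equals $1$ on $\Omega$, and sum over $i$. Finally, $P^{-1}\widehat F$ is a rational function of $z=e^{-sk/2}$ without poles in $|z|\le e^{-\gamma_0k/2}$, so its power series converges there.
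\end{proof}

Since electric and magnetic fields are orthogonal, Parseval's identity reads
\[
\norm U_\gamma^2=\frac1{2\pi}\int_{-\pi/k}^{\pi/k}\|\widehat U(\gamma+\ii\omega)\|^2\,d\omega .
\]
The next lemma collects the properties of the symbols that we need.

\begin{lemma}\label{lem:symbols}
Let $sk/2=x+\ii y$ with $x>0$ and $|y|\le\pi/2$. Then $|p|\ge2|s|/\pi$, $\Re p\ge\gamma\cos y$, and
\begin{equation}\label{eq:cone}
\frac mp=\frac k2\tanh x+\frac{\cos y}{\cosh x}\,\frac1p .
\end{equation}
In particular $|d_i|\ge\Re d_i\ge1$. Moreover, at least one of the following holds:
\[
\text{\rm(a)}\quad \Re p\ge\gamma\sqrt{(1-\nu^2)/2},\qquad\qquad
\text{\rm(b)}\quad \frac{12}{h^2}\le\frac{2\nu^2}{1+\nu^2}\,|p|^2 .
\]
\end{lemma}
\begin{proof}
We have $kp/2=\sinh x\cos y+\ii\cosh x\sin y$ and $m=\cosh x\cos y+\ii\sinh x\sin y$, so $|kp/2|^2=\sinh^2x+\sin^2y$. This gives the first assertions. If $\cos^2y\ge(1-\nu^2)/2$, then (a) holds. Otherwise $|p|^2\ge2(1+\nu^2)/k^2$, and (b) follows from $12/h^2\le4\nu^2/k^2$.
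\end{proof}

For the scheme on the whole lattice we have the following classical estimates.

\begin{lemma}\label{lem:whole}
For $\gamma>0$ we have $\norm{P_\infty^{-1}}\lesssim1/\gamma$. For every source, supported in $\Omega$ or not, the solution of \eqref{eq:whole} satisfies $\max_{t\le T}\norm{U^\infty(t)}\lesssim\norm F_{1,T}$.
\end{lemma}
\begin{proof}
By the spectral theorem, $\norm{P_\infty^{-1}}^{-1}$ is at least the distance from $p$ to $\ii[-\sqrt{12}/h,\sqrt{12}/h]$. This distance is $\gtrsim\gamma$ in both cases of Lemma~\ref{lem:symbols}. If $V,V'$ are two consecutive levels of a solution without source, then $\norm V^2+\norm{V'}^2-k\Re(\cA V,V')$ is conserved. Since $k\norm\cA\le2\nu<2$, this quantity is equivalent to $\norm V^2+\norm{V'}^2$. Duhamel's principle gives the second claim.
\end{proof}

\section{Abstract analysis}\label{sec:abs}
In this section we compare a single stretched operator with its skew-adjoint counterpart.

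\begin{assumption}\label{ass:abs}
Let $p\in\C$ with $r:=\Re p>0$. Let $X_0$ be a closed subspace of a Hilbert space $X$, and let $S$ and $S_0$ be bounded skew-adjoint operators on $X$ and $X_0$, respectively. Let $D=D'+D''/p$, where $D'\ge1$ and $D''\ge0$ are commuting bounded self-adjoint operators on $X_0$. We set
\[
B:=D^{-1}S_0,\qquad G(\lambda):=(\lambda-B)^{-1},\qquad R(\lambda):=(\lambda-S)^{-1}.
\]
\end{assumption}

The operator $B$ is in general far from normal, and its spectrum leaves the imaginary axis. With $q=q(\lambda):=|\lambda|/|p|$, we replace that axis by the set
\[
\cO:=\big\{\lambda\in\C:\ 8\,\Re\lambda\,\Re(\lambda/p)\le r(1+q^2)\big\}.
\]

\begin{lemma}\label{lem:region}
\begin{enumerate}[(i)]
\item The set $\cO$ contains $\ii\R$ and is the closed region between the two branches of a hyperbola. The length of $\partial\cO$ inside any disc of radius $\rho$ is at most $4\pi\rho$.
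\item If $\lambda\notin\operatorname{int}\cO$, then $\Re\lambda$ and $|p|\Re(\lambda/p)$ have the same sign, and both have modulus at least $\frac r8(q+q^{-1})\ge\frac r4$.
\item For $\xi\in\cO^3$ we have $|p^2-\xi\cdot\xi|\ge\frac14r|p|(1+|\xi|^2/|p|^2)$ and $\norm{(p-A(\xi))^{-1}}\le7/r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $2\Re\lambda\,\Re(\lambda/p)=\Re(\lambda^2/p)+rq^2$, the set $\cO$ is described by
\begin{equation}\label{eq:O}
\Re(\lambda^2/p)\le\tfrac r4-\tfrac{3r}4q^2 .
\end{equation}
With $p=|p|e^{\ii\vartheta}$ and $\lambda=|p|e^{\ii\vartheta/2}(u+\ii v)$, this reads $(4+3\cos\vartheta)u^2-(4-3\cos\vartheta)v^2\le\cos\vartheta$. Each branch bounds a convex set, so its length inside a disc is at most the circumference. This shows (i).

In (ii), the product of the two numbers is at least $r|p|(1+q^2)/8$, and each has modulus at most $q|p|$.

For (iii), we add \eqref{eq:O} for $\xi_1,\xi_2,\xi_3$ and obtain
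\[
\Re\frac{p^2-\xi\cdot\xi}p\ge\frac r4+\frac{3r}4\,\frac{|\xi|^2}{|p|^2}.
\]
The bound for the inverse follows from \eqref{eq:inv} and $|p||\xi|+|\xi|^2\le\frac32(|p|^2+|\xi|^2)$.
\end{proof}

\begin{lemma}\label{lem:res}
The spectrum of $B$ lies in $\operatorname{int}\cO$. For $\lambda\notin\operatorname{int}\cO$ we have $G(\lambda)=(\lambda D-S_0)^{-1}D$ and
\[
\norm{(\lambda D-S_0)^{-1}}\le\frac1{|\Re\lambda|},\qquad
\big\||D|^{1/2}G(\lambda)|D|^{-1/2}\big\|\le\frac8{r(q+q^{-1})}.
\]
\end{lemma}
\begin{proof}
Let $\Re\lambda>0$; otherwise change the signs of $\lambda$ and $S_0$. The self-adjoint part of $\lambda D-S_0$ is $\Re\lambda\,D'+\Re(\lambda/p)D''$. By Lemma~\ref{lem:region}(ii) it is bounded below by $\Re\lambda$. It is also bounded below by
\[
\tfrac r8(q+q^{-1})\big(D'+D''/|p|\big)\ge\tfrac r8(q+q^{-1})|D| .
\]
The Lax--Milgram lemma, applied to $\lambda D-S_0$ and to $|D|^{-1/2}(\lambda D-S_0)|D|^{-1/2}$, gives both estimates, since $D|D|^{-1}$ is unitary.
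\end{proof}

Let $Y$ be another Hilbert space and let $f$ be holomorphic near $\cO$ with values in the bounded operators on $Y$. We define $f(B)$ on $X_0\otimes Y$ by the Riesz--Dunford integral $\frac1{2\pi\ii}\oint G(\lambda)\otimes f(\lambda)\,d\lambda$, and $f(S)$ likewise. A direct estimate of this integral loses at least a factor $|p|/r$, which corresponds to a time derivative. We show that there is no such loss away from the layer.

\begin{definition}
A self-adjoint contraction $\theta$ on $X$ with range in $X_0$ is a \emph{cut-off} if $B\theta=S\theta$ on $X$, $\theta B=\theta S$ on $X_0$, and the commutator $K:=S\theta-\theta S$ satisfies $DK=K$. Its \emph{reflection number} is
\[
\varrho:=r^{-1}\sup_{\lambda\in\partial\cO}\norm{K(G(\lambda)-R(\lambda))K}.
\]
\end{definition}

\begin{lemma}[Comparison with the whole line]\label{lem:key}
Let $\theta$ be a cut-off. Then $\varrho\le8\norm K^2/r^2$ and, wherever both resolvents exist,
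\begin{equation}\label{eq:id}
\theta(G-R)\theta=-RK(G-R)KR .
\end{equation}
For every $Y$ and every $f$ as above that is bounded on $\cO$,
\begin{equation}\label{eq:key}
\norm{\theta f(S)\theta}\le\sup_\cO\norm f,\qquad
\norm{\theta f(B)\theta-\theta f(S)\theta}\lesssim\varrho\,\sup_\cO\norm f ,
\end{equation}
where $\theta$ stands for $\theta\otimes I$ and the implied constant is absolute.
\end{lemma}
\begin{proof}
We have $GK=(\lambda D-S_0)^{-1}K$, and $|\Re\lambda|\ge r/4$ on $\partial\cO$. So Lemma~\ref{lem:res} gives the bound for $\varrho$. The definition of a cut-off yields
\[
(\lambda-S)\theta G=\theta-KG,\qquad G\theta(\lambda-S)=\theta+GK .
\]
Therefore $\theta G\theta=R\theta^2-RKG\theta=R\theta^2-RK\theta R-RKGKR$. The same identity holds with $R$ in place of $G$, and subtraction gives \eqref{eq:id}.

The first estimate in \eqref{eq:key} is the spectral theorem for $S$, because $\ii\R\subset\cO$. The spectral theorem also gives, for $u\in X\otimes Y$,
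\begin{equation}\label{eq:sq}
\int_{\partial\cO}\big(\norm{R(\lambda)u}^2+\norm{R(\lambda)^*u}^2\big)|d\lambda|
\le2\norm u^2\sup_{\tau\in\R}\int_{\partial\cO}\frac{|d\lambda|}{|\lambda-\ii\tau|^2}\lesssim\frac{\norm u^2}r .
\end{equation}
In the last step we used $|\lambda-\ii\tau|\ge r/4$ and the length bound of Lemma~\ref{lem:region}(i) on dyadic annuli around $\ii\tau$.

We now represent $f(B)$ and $f(S)$ by integrals over the boundary of $\cO\cap\{|\lambda|\le\rho\}$ and insert \eqref{eq:id}. The integrand is $O(|\lambda|^{-3})$, so the circular arcs do not contribute as $\rho\to\infty$. Hence
\[
\big|\big((\theta f(B)\theta-\theta f(S)\theta)u,v\big)\big|
\le\frac{r\varrho}{2\pi}\sup_\cO\norm f\int_{\partial\cO}\norm{R(\lambda)u}\norm{R(\lambda)^*v}\,|d\lambda| .
\]
The Cauchy--Schwarz inequality and \eqref{eq:sq} finish the proof.
\end{proof}

\section{Stability of the fully discrete scheme}\label{sec:stab}
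Suppose that $r=\Re p>0$. In the $i$-th coordinate we take $X=\ell^2(\frac h2\Z)$, the subspace $X_0$ of sequences supported in $(-a_i,a_i)$, and $S=S_i$, $S_0=S_i^Q$, $D=d_i$. By \eqref{eq:cone}, Assumption~\ref{ass:abs} holds.

For $l=1,2,3$ let $\theta_{i,l}(x_i)$ be equal to $1$ for $|x_i|\le b_i+(2l-1)\delta/8$, equal to $0$ for $|x_i|\ge b_i+2l\delta/8$, and linear in between. Multiplication by $\theta_{i,l}$ is a cut-off with $\norm K\lesssim1/\delta$. Let $\varrho_i$ be the reflection number of $\theta_{i,2}$, so that $\varrho_i\lesssim(r\delta)^{-2}$. In three dimensions we put
\[
\psi:=\prod_i\theta_{i,1},\qquad\varphi:=\prod_i\theta_{i,2},\qquad\cK:=A(S)\psi-\psi A(S).
\]
The operator $\cK$ couples only nodes at which $M=1$ and $\varphi=1$, and $\norm\cK\lesssim1/\delta$. We begin with the vacuum.

\begin{lemma}\label{lem:vac}
The operator $P^0$ is invertible for all $\gamma>0$, and in the $\ell^2$ operator norm
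\begin{equation}\label{eq:vac}
\norm{\varphi(P^0)^{-1}\varphi}\lesssim\gamma^{-1}\big(1+(\gamma\delta)^{-1}\big)^6 .
\end{equation}
If $r\gtrsim\gamma\ge1/\delta$, then also
\begin{equation}\label{eq:vacerr}
\norm{\varphi\big((P^0)^{-1}-(P_\infty^0)^{-1}\big)\varphi}\lesssim\gamma^{-1}\max_i\varrho_i .
\end{equation}
\end{lemma}
\begin{proof}
We may work on all $\C^6$-valued lattice functions, since the Yee fields form a reducing subspace. This larger space is a tensor product, and $B_1,B_2,B_3$ act on different factors.

In case (b) of Lemma~\ref{lem:symbols}, the bound $\norm{B_i}\le2/h$ and a Neumann series give $\norm{(p^2-B\cdot B)^{-1}}\lesssim|p|^{-2}$. Also $\norm{A(B)}\lesssim|p|$. By \eqref{eq:inv},
\begin{equation}\label{eq:caseb}
\norm{(P^0)^{-1}}\lesssim|p|^{-1}\lesssim\gamma^{-1}.
\end{equation}

Now let $r>0$. By Lemma~\ref{lem:region}(iii), $f(\xi):=(p-A(\xi))^{-1}$ is holomorphic near $\cO^3$ and bounded on $\cO^3$ by $7/r$. The Riesz--Dunford calculus is multiplicative, so $P^0$ is invertible, with $(P^0)^{-1}=f(B_1,B_2,B_3)$. Likewise $(P^0_\infty)^{-1}=f(S_1,S_2,S_3)$.

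Let $\Phi_i$ be the operation that substitutes $B_i$ for $\xi_i$ and multiplies the result by $\theta_{i,2}$ on both sides. Let $\Phi_i^\infty$ be the same operation with $S_i$. Each produces an operator-valued holomorphic function of the remaining variables. With respect to supremum norms over these variables in $\cO$, Lemma~\ref{lem:key} states that $\norm{\Phi_i^\infty}\le1$ and $\norm{\Phi_i-\Phi_i^\infty}\lesssim\varrho_i$. Consequently
\[
\norm{\varphi(P^0)^{-1}\varphi}=\norm{\Phi_3\Phi_2\Phi_1f}\lesssim r^{-1}\big(1+(r\delta)^{-2}\big)^3 .
\]
This proves \eqref{eq:vac} in case (a). Exchanging the $\Phi_i$ for the $\Phi_i^\infty$ one at a time gives \eqref{eq:vacerr}.
\end{proof}

No power of $|s|$ appears in \eqref{eq:vac}. This allows us to add an arbitrary scatterer.

\begin{lemma}\label{lem:scat}
There is $C_0\ge1$ such that $P$ is invertible for $\gamma\ge C_0/\delta$, with $\norm{\varphi P^{-1}\varphi}\lesssim1/\gamma$.
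\end{lemma}
\begin{proof}
Let $PW=\varphi V$ and $\gamma\ge1/\delta$. Since $P\psi=P_\infty\psi$ and $P(1-\psi)=P^0(1-\psi)$, we have
\begin{equation}\label{eq:glue}
\psi W=P_\infty^{-1}(\psi V-\cK W),\qquad(1-\psi)W=(P^0)^{-1}\varphi\big((1-\psi)V+\cK W\big).
\end{equation}
In the second identity, the data and the solution are supported where $M=1$. Lemmas~\ref{lem:whole} and~\ref{lem:vac} and $\cK=\cK\varphi$ give
\[
\norm{\varphi W}\le\norm{\psi W}+\norm{\varphi(1-\psi)W}\lesssim\gamma^{-1}\norm V+(\gamma\delta)^{-1}\norm{\varphi W}.
\]
The last term can be absorbed if $\gamma\delta$ is large. For $V=0$ we obtain $\varphi W=0$, and then $W=0$ by \eqref{eq:glue}. As the dimension is finite, $P$ is invertible.
\end{proof}

We can now prove the stability of the scheme in the energy norm.

\begin{theorem}\label{thm:stab}
Let Assumptions~\ref{ass:problem} and~\ref{ass:mesh} hold, let $U$ solve Problem~\ref{prob:yee}, and let $T>0$.
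\begin{enumerate}[(i)]
\item If $\varepsilon=\mu=1$, then the amplification matrix of the scheme, acting on all split fields in $Q$, has no eigenvalue of modulus larger than $1$. Moreover,
\[
\max_{t\le T}\norm{U(t)}_\Omega\le C(1+T/\delta)^8\norm F_{1,T}.
\]
\item For arbitrary $\varepsilon$ and $\mu$,
\[
\max_{t\le T}\norm{U(t)}_\Omega\le Ce^{C_1T/\delta}\norm F_{1,T}.
\]
\end{enumerate}
The constants $C$ and $C_1$ depend only on $\nu$.
\end{theorem}
\begin{proof}
An eigenvalue $e^{sk}$ with $\gamma>0$ gives fields $W_i$, not all zero, with $pd_iW_i=A_iS_i^QW$ and $W=\sum_iW_i$. Then $P^0W=0$, so $W=0$ by Lemma~\ref{lem:vac}. Since $pd_i\ne0$, all $W_i$ vanish, a contradiction.

For the estimates we may assume by causality that $F(t)=0$ for $t>T$. We take $\gamma=1/(T+\delta)$ in case (i) and $\gamma=C_0/\delta$ in case (ii). Since $k\gamma\lesssim1$, Lemma~\ref{lem:whole} gives $\norm{U^\infty}_\gamma\lesssim\gamma^{-1/2}\norm F_{1,T}$. By Lemma~\ref{lem:z},
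\[
P(\widehat U-\psi\widehat U^\infty)=\cK\widehat U^\infty=\varphi\cK\widehat U^\infty .
\]
Parseval's identity and Lemma~\ref{lem:vac} or Lemma~\ref{lem:scat} therefore yield
\[
\norm{\varphi U}_\gamma\lesssim\big(1+(\gamma\delta)^{-1}\big)^7\gamma^{-1/2}\norm F_{1,T}.
\]
Finally, $\psi U$ solves the whole-lattice scheme \eqref{eq:whole} with the source $F-\cK U$. Lemma~\ref{lem:whole} and the Cauchy--Schwarz inequality give
\[
\max_{t\le T}\norm{\psi U(t)}\lesssim\norm F_{1,T}+\delta^{-1}(T+\delta)^{1/2}e^{\gamma T}\norm{\varphi U}_\gamma .
\]
Inserting the two values of $\gamma$ proves (i) and (ii).
\end{proof}

\begin{remark}
We do not claim that the exponent $8$ is optimal. The proof uses that the medium is homogeneous in and near the layer. Materials that extend into the layer are not covered.
\end{remark}

\subsection{The field inside the layer}
At the price of derivatives of the source, the polynomial bound extends to the whole box, including its edges and corners.

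\begin{theorem}\label{thm:layer}
In the setting of Theorem~\ref{thm:stab}(i), let $F$ vanish for large $t$. Then for every $\gamma>0$
\[
\norm U_\gamma\lesssim\gamma^{-1}\norm F_\gamma+\gamma^{-4}\big(\norm{\partial_k^2\cA F}_\gamma+\norm{\partial_k\cA^2F}_\gamma\big).
\]
\end{theorem}
\begin{proof}
By Parseval's identity it suffices to estimate $\widehat U$ for fixed $s$. In case (b) of Lemma~\ref{lem:symbols} we use \eqref{eq:caseb}. In case (a), let $\norm\cdot_w$ be the $\ell^2$ norm with the weight $w=|d_1d_2d_3|\ge1$. By Lemma~\ref{lem:region}(iii),
\[
|p^2-\xi\cdot\xi|^{-1}\le4(r|p|)^{-1}\prod_i(1+q(\xi_i)^2)^{-1/3}\qquad\text{on }\cO^3 .
\]
Because of this decay, $(p^2-B\cdot B)^{-1}$ is given by the Riesz--Dunford integral over $(\partial\cO)^3$. Lemmas~\ref{lem:res} and~\ref{lem:region}(i) show that
\[
\norm{(p^2-B\cdot B)^{-1}}_w\lesssim\frac1{r|p|}\Big(\int_{\partial\cO}\frac{|d\lambda|}{r(q+q^{-1})(1+q^2)^{1/3}}\Big)^3\lesssim\frac{|p|^2}{r^4}.
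\]
For $l=1,2$, the field $A(B)^l\widehat F=\cA^l\widehat F$ is supported where $w=1$. The claim now follows from \eqref{eq:inv}.
\end{proof}

\section{The one-dimensional problem}\label{sec:1d}
By \eqref{eq:vacerr}, the error caused by the layer is governed by the one-dimensional quantities $\varrho_i$. We estimate them for the profiles that are used in practice.

\begin{assumption}\label{ass:profile}
The layer has $N$ cells, that is, $a_i=b_i+\delta+Nh$. The profiles are
\[
\kappa_i=1,\qquad\sigma_i(x_i)=\frac{\bar\sigma}{Nh}\,g\Big(\frac{|x_i|-b_i-\delta}{Nh}\Big),\qquad\bar\sigma\ge1 .
\]
The function $g\ge0$ has a Lipschitz derivative on $(-\infty,1]$, vanishes on $(-\infty,0]$, and satisfies $\int_0^1g=1$.
\end{assumption}

This includes polynomial grading of any degree at least two. The number $\bar\sigma$ is the total absorption of the layer.

\begin{lemma}\label{lem:refl}
Let Assumption~\ref{ass:profile} hold, and let $k|s|\le1$ and $\gamma\ge1/\delta$. Then
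\[
\varrho_i\lesssim\eta_0+\eta^2,\qquad\text{where}\quad\eta_0:=\exp\big(-c\sqrt{\gamma\delta\bar\sigma}\big),\quad\eta:=h|p|+\bar\sigma/N .
\]
\end{lemma}
\begin{proof}
We drop the index $i$. From $k|s|\le1$ we get $r\gtrsim\gamma$ and $|m|\lesssim1$, and the coefficient of $1/p$ in \eqref{eq:cone} is $\gtrsim1$. Multiplication by $(-1)^j$ changes the signs of $S$ and $B$. So it suffices to consider $\lambda\in\partial\cO$ with $\Re\lambda>0$, and then $\Re\lambda\gtrsim r(1+q)$.

\emph{Step 1: reduction.} Let $I$ be the set of nodes with $|x|\le b+7\delta/8$, and put
\[
e(\lambda):=\Re\lambda\,\norm{1_I(G-R)1_I}\le2 .
\]
The commutator $K$ of $\theta_2$ satisfies $K=K\theta_3=\theta_3K$. Applying \eqref{eq:id} to $\theta_3$, we find
\[
r^{-1}\norm{K(G-R)K}\lesssim r^{-1}\delta^{-4}(\Re\lambda)^{-3}e(\lambda)\lesssim(1+q)^{-3}e(\lambda).
\]
It is therefore enough to show $e(\lambda)\lesssim\eta_0+\eta_1^2$ with $\eta_1:=(1+q)\eta$. Since $e(\lambda)\le2$, we may assume that $\eta_0$ and $\eta_1$ are below a small constant. In particular $N$ is large.

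\emph{Step 2: two solutions in the layer.} Number the nodes so that $0$ is the last node of $I$ and $n+1$ lies on the right wall. With $w_j:=h\lambda(1+\sigma_jm/p)$, where $\sigma_j$ is the absorption at node $j$, the equation $(\lambda D-S_0)u=0$ becomes
\begin{equation}\label{eq:rec}
u_{j+1}-u_{j-1}=w_ju_j,\qquad1\le j\le n .
\end{equation}
We have $w_0=w_1=h\lambda$ and $\Re w_j>0$. Assumption~\ref{ass:profile} gives
\[
\max_j|w_j|+\sum_j|w_{j+1}-w_j|\lesssim\eta_1,\qquad\sum_j|w_{j+1}-2w_j+w_{j-1}|\lesssim q\bar\sigma N^{-2}\le\eta_1^2 .
\]
Moreover $nh\gtrsim\delta$ and $h\sum_{j=1}^n\sigma_j\gtrsim\bar\sigma$. Since $\Re\lambda\,\Re(\lambda/p)\ge r/8$ on $\partial\cO$, we obtain
\begin{equation}\label{eq:att}
\sum_{j=1}^n\Re w_j\gtrsim\delta\Re\lambda+\bar\sigma\Re(\lambda/p)\gtrsim\sqrt{\gamma\delta\bar\sigma}.
\end{equation}
For $0\le j\le n$ let $v_j=(w_j+w_{j+1})/4$, $z_j=(1+v_j^2)^{1/2}$ and $\zeta_j=z_j-v_j$. Then $\zeta_j$ is close to $1$ and $1/\zeta_j=z_j+v_j$. The two defects $w_j+\zeta_j-1/\zeta_{j-1}$ and $w_j+\zeta_{j-1}-1/\zeta_j$ equal
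\[
-\tfrac14(w_{j+1}-2w_j+w_{j-1})\pm(z_j-z_{j-1}),
\]
so their moduli sum to $O(\eta_1^2)$. Define
\[
\zeta_0^+=\zeta_0,\quad\zeta_j^+=\frac1{w_j+\zeta_{j-1}^+},\qquad\qquad\zeta_n^-=\zeta_n,\quad\zeta_{j-1}^-=\frac1{w_j+\zeta_j^-}.
\]
The maps $\zeta\mapsto1/(w_j+\zeta)$ send the right half-plane into itself. By the Schwarz--Pick lemma they do not increase hyperbolic distances. The defects therefore accumulate at most additively in that metric, which is comparable to the Euclidean one near $1$. Hence $|\zeta_j^\pm-\zeta_j|\lesssim\eta_1^2$ for all $j$. The sequences
\[
u^\pm_0=1,\qquad u_{j+1}^+=u_j^+/\zeta_j^+,\qquad u_{j+1}^-=-\zeta_j^-u_j^-
\]
solve \eqref{eq:rec}.

\emph{Step 3: the wall.} From $|\zeta_{j-1}^-|^2=\Re\zeta_{j-1}^-/(\Re w_j+\Re\zeta_j^-)$ we get
\[
\prod_{j=0}^{n-1}|\zeta_j^-|^2=\frac{\Re\zeta_0^-}{\Re\zeta_n^-}\prod_{j=1}^n\Big(1+\frac{\Re w_j}{\Re\zeta_j^-}\Big)^{-1}\lesssim\exp\Big(-\frac12\sum_{j=1}^n\Re w_j\Big).
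\]
The same bound holds for $\prod_{j=1}^n|\zeta_j^+|^2$. By \eqref{eq:att}, $\tau:=u_{n+1}^-/u_{n+1}^+$ satisfies $|\tau|\lesssim\eta_0$ for a suitable $c$. Every solution of \eqref{eq:rec} that vanishes on the wall is a multiple of $u^--\tau u^+$. It thus satisfies $u_1=-Zu_0$, where
\[
Z=\frac{\zeta_0^-+\tau/\zeta_0}{1-\tau},\qquad|Z-\zeta_0|\lesssim\eta_0+\eta_1^2 .
\]
On the whole line, the decaying solution is $(-\zeta_0)^j$, and $u_1=-\zeta_0u_0$.

\emph{Step 4: conclusion.} The left layer is reduced to the right one by reflecting $x$ and multiplying by $(-1)^j$. Let $\Pi$ be the projection onto the two end nodes of $I$, and let $L_\zeta:=\lambda-1_IS1_I+h^{-1}\zeta\Pi$ on $\ell^2(I)$. Eliminating the nodes outside $I$ gives $1_IG1_I=L_Z^{-1}$ and $1_IR1_I=L_{\zeta_0}^{-1}$. For $\zeta$ near $1$, the identity
\[
\Re(L_\zeta u,u)=\Re\lambda\norm u^2+h^{-1}\Re\zeta\norm{\Pi u}^2
\]
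and its analogue for $L_\zeta^*$ imply $\|\Pi L_\zeta^{-1}\|^2+\|L_\zeta^{-1}\Pi\|^2\lesssim h/\Re\lambda$. Since $L_Z^{-1}-L_{\zeta_0}^{-1}=h^{-1}(\zeta_0-Z)L_Z^{-1}\Pi L_{\zeta_0}^{-1}$, we conclude that $e(\lambda)\lesssim|Z-\zeta_0|$.
\end{proof}

\section{Full error estimate}\label{sec:err}
We now combine stability with the reflection estimate. The reference solution is the Yee solution on the infinite lattice, so no regularity of the scatterer is needed.

\begin{theorem}\label{thm:err}
Let Assumptions~\ref{ass:problem}, \ref{ass:mesh} and~\ref{ass:profile} hold, and let $F$ vanish for large $t$. Let $U$ solve Problem~\ref{prob:yee} and let $U^\infty$ solve \eqref{eq:whole}. Then for all $\gamma\ge C_0/\delta$
\[
\norm{1_\Omega(U-U^\infty)}_\gamma\le\frac C\gamma\left[\Big(e^{-c\sqrt{\gamma\delta\bar\sigma}}+\frac{\bar\sigma^2}{N^2}\Big)\norm F_\gamma+h^2\norm{\partial_k^2F}_\gamma\right].
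\]
The constants depend only on $\nu$ and $g$.
\end{theorem}
\begin{proof}
By Parseval's identity it suffices to show that
\begin{equation}\label{eq:errs}
\|\varphi(\widehat U-\widehat U^\infty)\|\lesssim\gamma^{-1}(\eta_0+\eta^2)\|\widehat F\| .
\end{equation}
If $k|s|>1$, then $\eta\ge k|p|\gtrsim1$, and \eqref{eq:errs} follows from Lemmas~\ref{lem:whole} and~\ref{lem:scat}.

Let $k|s|\le1$ and $W=\widehat U-\widehat U^\infty$. The identities \eqref{eq:glue} hold for $\widehat U$ with $V=\widehat F$. They also hold for $\widehat U^\infty$ if $P^0$ is replaced by $P^0_\infty$. Subtracting them gives
\[
\psi W=-P_\infty^{-1}\cK W,\qquad
\varphi(1-\psi)W=\varphi(P^0)^{-1}\varphi\cK W+\varphi\big((P^0)^{-1}-(P^0_\infty)^{-1}\big)\varphi\cK\widehat U^\infty .
\]
The terms with $\cK W$ are absorbed as in the proof of Lemma~\ref{lem:scat}. Furthermore $\|\cK\widehat U^\infty\|\lesssim(\gamma\delta)^{-1}\|\widehat F\|\le\|\widehat F\|$. Now \eqref{eq:vacerr} and Lemma~\ref{lem:refl} give \eqref{eq:errs}.
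\end{proof}

\begin{remark}
The choice $\bar\sigma=1+(2c^{-1}\log N)^2$ gives an error $O(N^{-2}\log^4N+h^2)$ on bounded time intervals, for $N\ge2$ and sources that are smooth in time. The thickness $Nh$ of the layer may tend to zero.
\end{remark}

\subsection{The continuous problem}
Since our estimates are uniform in the mesh, they carry over to B\'erenger's differential equations.

\begin{corollary}
Let Assumption~\ref{ass:problem} hold with rational $a_i$, with $\kappa_i=1$, and with Riemann integrable $\varepsilon$, $\mu$, $\sigma_i$. Let $U$ solve \eqref{eq:pml} and let $U^\infty$ solve \eqref{eq:maxwell}. Denote by $|\cdot|_T$ the norm of $L^2((0,T)\times\Omega)$ with the weight $M$.
\begin{enumerate}[(i)]
\item If $\varepsilon=\mu=1$, then $|U|_T\le CT(1+T/\delta)^6|F|_T$ with an absolute constant $C$.
\item If the $\sigma_i$ have the form given in Assumption~\ref{ass:profile}, with a fixed thickness in place of $Nh$, then
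\[
|U-U^\infty|_T\le C\delta\,e^{C_0T/\delta}\,e^{-c^2\delta\bar\sigma/(4T)}\,|F|_T .
\]
\end{enumerate}
\end{corollary}
\begin{proof}
Let $h\to0$ with $a_i\in h\N$ and $k=h/2$. We identify each component of a Yee field with a function that is constant on the cubes of side $h$ centered at its nodes. Fix a smooth field $V$ with support in the interior of $\Omega$, and let $V_h$ be its sample.

Let $s$ be real and large. Then $P^{-1}V_h$ satisfies \eqref{eq:unsplit} with $p$, $S^Q$, $V_h$ in place of $s$, $\nabla$, $\widehat F$, and with $d_i$ from \eqref{eq:P}. The coefficient $pM\cT$ is positive, uniformly in $h$, so the solutions are bounded in $L^2(Q)$. We test with samples of fields in $C_0^\infty(Q)^3\times C^\infty(\overline Q)^3$ and sum by parts. The coefficients converge boundedly almost everywhere. Hence every weak limit lies in $H_0(\curl;Q)\times H(\curl;Q)$ and solves \eqref{eq:unsplit}. By uniqueness, the whole sequence converges weakly. The same argument applies to $P_\infty^{-1}V_h$.

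By Vitali's theorem, $1_\Omega P^{-1}V_h$ converges weakly on the entire open half-plane on which Lemma~\ref{lem:vac} or Lemma~\ref{lem:scat} bounds it. So the solution operator of \eqref{eq:unsplit}, restricted to $\Omega$ on both sides, extends holomorphically to that half-plane. It satisfies \eqref{eq:vac} in case (i). In case (ii) it satisfies \eqref{eq:errs} with $\eta=0$, since $N\to\infty$. The Paley--Wiener theorem and causality give the claims, with $\gamma=1/T$ in (i) and $\gamma=C_0/\delta+c^2\delta\bar\sigma/(4T^2)$ in (ii).
\end{proof}

\section{An example with exponential growth}\label{sec:ex}
We finally show that the exponential factor in Theorem~\ref{thm:stab}(ii) is needed. The scatterer is a small resonator whose exterior field is almost electrostatic.

\begin{proposition}\label{prop:ex}
Let Assumption~\ref{ass:mesh} hold with $b_i,\delta\in h\N$, $b_i\ge2h$ and $a_i=b_i+\delta+Nh$, $N\ge1$. Let $\varepsilon=1$. Let $\mu=\mu_0$ at the four magnetic nodes around the edge $[0,he_1]$ and $\mu=1$ elsewhere. Let $\kappa_i=1$, and let $\sigma_i=\tau$ for $|x_i|>b_i+\delta$ and $\sigma_i=0$ otherwise. If $\mu_0$ is large and then $\tau>0$ is small, there are $\gamma_*>0$ and a source in $\Omega$, acting at a single time level, such that $e^{-\gamma_*t}\norm{U(t)}_\Omega$ is unbounded.
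\end{proposition}
\begin{proof}
\emph{Step 1: a mode without absorption.} Let $\tau=0$. The nonzero eigenvalues $\pm\ii\omega$ of $M^{-1}A(S^Q)$ are determined by $\curl_h\mu^{-1}\curl_hE=\omega^2E$. Here $\curl_h=S^Q\times{}$, and $E$ is orthogonal to the gradients $\nabla_hv$ of all functions $v$ on $h\Z^3\cap\overline Q$ that vanish on $\partial Q$.

For $\mu_0^{-1}=0$, the kernel consists of the fields whose curl is supported at the four nodes. Since the curl is divergence free, it is then a multiple of $\curl_hE_e$, where $E_e$ is the unit field on the edge. Curl-free fields are gradients. Thus $0$ is a simple eigenvalue, with an eigenvector $E^0=E_e-\nabla_hv$, where $\Delta_hv=\operatorname{div}_hE_e$.

Analytic perturbation theory in $\mu_0^{-1}$ gives a simple eigenvalue $\omega^2$ of exact order $\mu_0^{-1}$, with $E=E^0+O(\mu_0^{-1})$. The magnetic field $H=-(\ii\omega\mu)^{-1}\curl_hE$ is $O(\mu_0^{-1/2})$ away from the four nodes. Put $W=(E,H)$.

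\emph{Step 2: the effect of absorption.} Choose $s_0\in\ii(0,\pi/k)$ with $p(s_0)=\ii\omega$. Then $p'(s_0)=m(s_0)>0$. As in \eqref{eq:unsplit}, $P$ is singular if and only if $pM\cT-A(S^Q)$ is. We have $p\cT=p+\tau m\Theta+O(\tau^2)$, where $\Theta$ multiplies $E_i$ and $H_i$ by $(\sigma_1+\sigma_2+\sigma_3-2\sigma_i)/\tau$. Since $\ii\omega$ is a simple eigenvalue of a skew-adjoint operator, the implicit function theorem gives a curve $s(\tau)$ of singular points with
\[
s(0)=s_0,\qquad s'(0)=-(\Theta W,W)/\norm W^2 .
\]

\emph{Step 3: the sign.} As $\mu_0\to\infty$, $(\Theta W,W)$ tends to a sum over the six slabs. Each term is the squared norm of the tangential part of $\nabla_hv$ in the slab, minus that of its normal part.

Consider the slab at $x_1=a_1$, and let $l=(a_1-x_1)/h$. Let $v_n$ be the orthonormal Dirichlet eigenfunctions of the transverse discrete Laplacian, with eigenvalues $-4h^{-2}\sinh^2(\alpha_n/2)$, $\alpha_n>0$. For $x_1\ge h$ we have $v=\sum_nc_n\sinh(\alpha_nl)\,v_n$. The slab therefore contributes a positive multiple of
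\[
\sum_nc_n^2\sinh^2(\alpha_n/2)\sum_{l=0}^{N-1}\Big(\sinh^2(\alpha_nl)-\cosh^2\big(\alpha_n(l+\tfrac12)\big)\Big).
\]
Every inner sum is negative. The lowest transverse mode $v_1$ is positive, and $c_1$ is a nonzero multiple of
\[
v_1(0)\big(\sinh(\alpha_1(a_1/h+1))-\sinh(\alpha_1a_1/h)\big)\ne0 .
\]
So this slab contributes a negative amount. By the same expansion, the other five contributions are nonpositive. Hence $s'(0)>0$ for large $\mu_0$, and $\Re s(\tau)>0$ for small $\tau>0$.

\emph{Step 4: excitation from $\Omega$.} The difference $\mathcal V=P-P^0$ satisfies $\mathcal V=1_\Omega\mathcal V1_\Omega$. With $R^0=(P^0)^{-1}$ we have
\[
P^{-1}=R^0-R^0\mathcal VR^0+R^0\mathcal VP^{-1}\mathcal VR^0 .
\]
By Lemma~\ref{lem:vac}, $R^0$ is holomorphic at $s(\tau)$, so $1_\Omega P^{-1}1_\Omega$ has a pole there. Thus $1_\Omega\widehat U$ has a pole at $s(\tau)$ for some electric or magnetic source at a single time level. The claim holds for every $\gamma_*\in(0,\Re s(\tau))$.
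\end{proof}

\begin{remark}
If all lengths and $k$ are multiplied by a common factor and $\tau$ is divided by it, then $\gamma_*\delta$ does not change. The growth rate $C_1/\delta$ in Theorem~\ref{thm:stab}(ii) is therefore optimal up to the value of $C_1$.
\end{remark}

\end{document}
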